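\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\intr}{\int_{\R^N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Clusters of every type around saddle points]
{Clusters with any number of positive and negative peaks around saddle points of the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $-\e^2\Delta v+V(x)v=f(v)$ in $\R^N$, $N\ge2$, with $\e$ small, $f$ odd and $V$ a positive potential without symmetries. D'Aprile and Ruiz found solutions with $h$ positive and $k$ negative peaks collapsing at a nondegenerate saddle point of $V$, provided that $h+k\le6$ and, if the Hessian has only one positive eigenvalue, $|h-k|\le1$. We prove that such solutions exist for all $h$ and $k$, at every nondegenerate saddle point, for a class of nonlinearities containing all subcritical powers. Among nondegenerate critical points this property characterizes the saddles. The existence result extends to topologically nontrivial degenerate critical points with indefinite Hessian.
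\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the singularly perturbed equation
\begin{equation}\label{sch}
-\e^2\Delta v+V(x)v=f(v)\quad\text{in }\R^N,\qquad N\ge2,
\end{equation}
whose model case $f(v)=|v|^{p-2}v$ describes standing waves of the nonlinear Schr\"odinger equation in the semiclassical regime. Starting from \cite{fw}, many authors have constructed solutions with one spike near a critical point of $V$, or with several spikes near distinct critical points; see \cite{am}.

A \emph{cluster of type $(h,k)$} is a family of solutions with $h$ positive and $k$ negative spikes which all converge to one point as $\e\to0$. Kang and Wei \cite{kw} obtained positive clusters of any size at a local maximum of $V$ and ruled them out at a nondegenerate minimum. At a minimum, clusters of type $(1,1)$ were found in \cite{as,bcw}. Larger sign-changing clusters are known in dimension one \cite{dft} and for symmetric potentials \cite{dp1} (see also \cite{iv}). Without symmetry, D'Aprile and Pistoia \cite{dp2} reached $h+k\le6$.

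Saddle points were treated by D'Aprile and Ruiz \cite{dr}, whose work is the closest to ours. At a nondegenerate saddle they found positive clusters of any size, and clusters of type $(h,k)$, $h,k\ge1$, under the restrictions
\[
h+k\le6,\qquad |h-k|\le1\ \text{ if the Hessian has exactly one positive eigenvalue}.
\]
The second restriction is always present when $N=2$. In the model case they also need $p>1+\sqrt2$, hence $N\le11$. Later variational work has dispensed with the nondegeneracy of the limiting profile for single spikes at saddles \cite{dpr} and for positive clusters at maxima \cite{bt}, and has produced many nodal solutions near a minimum, without prescribing their peaks \cite{cw}. To our knowledge the restrictions on $(h,k)$ had not been lifted. Our purpose is to remove them, together with the restriction on $p$.

We make the following assumptions.
\begin{enumerate}
\item[(f1)] $f\in C^{1+\sigma}_{loc}(\R)$ for some $\sigma\in(0,1]$, $f$ is odd and $f'(0)=0$.
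\item[(f2)] The equation $\Delta w-w+f(w)=0$ has a positive radial solution $w$ vanishing at infinity, and the kernel of $\Delta-1+f'(w)$ in $H^2(\R^N)$ is spanned by $\partial_1w,\dots,\partial_Nw$.
\item[(V1)] $V\in C^2(\R^N)$, $V_0:=\inf V>0$, and $P_0$ is a critical point of $V$, normalized by $V(P_0)=1$.
\end{enumerate}
Hypotheses (f1)--(f2) hold in the model case for every subcritical $p>2$ and every $N$ (see \cite{kwong,am}). By \cite{gnn},
\begin{equation}\label{wdecay}
w(y)=(A_0+o(1))|y|^{-\frac{N-1}2}e^{-|y|}\quad\text{as }|y|\to\infty,\qquad A_0>0 .
\end{equation}
Our main result is the following.

\begin{theorem}\label{th1}
Assume {\rm(f1), (f2), (V1)} and let $P_0$ be a nondegenerate saddle point. Let $h,k\ge0$ be any integers with $\ell:=h+k\ge2$. Then for all small $\e>0$ there are a solution $v_\e\in H^1(\R^N)$ of \eqref{sch}, positive if $k=0$, and points $P_1^\e,\dots,P_\ell^\e$ such that, as $\e\to0$,
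\begin{enumerate}
\item[\rm(i)] $v_\e(x)=\sum_{i=1}^hw\big(\frac{x-P_i^\e}\e\big)-\sum_{i=h+1}^\ell w\big(\frac{x-P_i^\e}\e\big)+o(\e)$ uniformly in $\R^N$;
\item[\rm(ii)] $\min_{i\ne j}|P_i^\e-P_j^\e|=(2+o(1))\,\e\log\frac1\e$ and $|P_i^\e-P_0|\le C\e\log\frac1\e$.
\end{enumerate}
\end{theorem}

In fact nondegeneracy can be replaced by a topological condition:
\begin{enumerate}
\item[(V2)] $P_0$ is an isolated critical point, and its Conley index for the flow of $-\nabla V$ has nontrivial homology with coefficients in $\mathbb Z_2$.
\end{enumerate}
This holds whenever the local degree of $\nabla V$ at $P_0$ is not zero, and in particular at nondegenerate critical points. Thus Theorem \ref{th1} is contained in the next statement.

\begin{theorem}\label{th2}
Assume {\rm(f1), (f2), (V1), (V2)}. Let $h,k\ge0$, $\ell=h+k\ge2$, and suppose that one of the following holds:
\begin{enumerate}
\item[\rm(a)] $D^2V(P_0)$ has a positive and a negative eigenvalue;
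\item[\rm(b)] $D^2V(P_0)$ has a positive eigenvalue and $|h-k|\le1$;
\item[\rm(c)] $D^2V(P_0)$ has a negative eigenvalue and $hk=0$.
\end{enumerate}
If $P_0$ is nondegenerate, the conclusion of Theorem \ref{th1} holds. In general it holds with $o(1)$ in place of $o(\e)$ in {\rm(i)}, and with $P_0$ replaced in {\rm(ii)} by the barycenter of the points $P_i^\e$, which tends to $P_0$.
\end{theorem}

Case (b) gives sign-changing clusters of arbitrary size at a nondegenerate minimum, without symmetry. However, at a nondegenerate extremum some type is always missing.

\begin{theorem}\label{th3}
Assume {\rm(f1), (f2), (V1)} and let $\tau D^2V(P_0)$ be positive definite, where $\tau\in\{1,-1\}$. Then there is no sequence $\e\to0$ along which \eqref{sch} has solutions
\[
v_\e=w\Big(\frac{\cdot-P_1^\e}\e\Big)+\tau w\Big(\frac{\cdot-P_2^\e}\e\Big)+o(1)\quad\text{in }L^\infty(\R^N)
\]
with $P_1^\e,P_2^\e\to P_0$ and $|P_1^\e-P_2^\e|/\e\to\infty$.
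\end{theorem}

The case $\tau=1$ goes back to \cite{kw}. By Theorems \ref{th1} and \ref{th3}, \emph{a nondegenerate critical point carries clusters of every type if and only if it is a saddle point}. Note also that (V2) cannot be dropped from Theorem \ref{th2}. For $V=1+\frac12\arctan(x_1^2-x_2^2+x_3^3)$ in $\R^3$, the identity $\int\partial_3V\,v^2=0$ excludes all nontrivial decaying solutions. We do not treat critical points with zero Hessian, and we do not determine all the types which occur at an extremum.

Let us describe the proof. Spikes of equal sign attract each other and spikes of opposite sign repel. The max-min arguments of \cite{dp2,dr} run over a large set of configurations, and must exclude that these forces balance by themselves; this fails from seven spikes on. We work instead near one configuration, a slightly bent \emph{cross}. It consists of an alternating chain along the direction of the largest eigenvalue of $D^2V(P_0)$, and of a chain of equal signs, which carries the surplus $|h-k|$, along the direction of the smallest one. Its contact graph is a tree, so no group of spikes balances by itself. The use of constant-sign and alternating chains as the pulling and pushing members of a network comes from the work of Musso, Pacard and Wei \cite{mpw} and Ao, Musso, Pacard and Wei \cite{ampw} on the autonomous equation. Straight chains held by a quadratic potential appear, for another problem, in \cite{ww}.

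Section 2 states the finite dimensional reduction. Section 3 is the core of the paper: we show that a balanced cross exists, that its arms do not touch, and that it is nondegenerate, for all values of the eigenvalues. The theorems are proved in Section 4. Appendices A and B contain the proofs for Section 2. They follow the scheme of \cite{kw,dr}, except that the forces are computed from a local Pohozaev identity (a familiar tool, see e.g.\ \cite{cll}); this is what allows every $\sigma>0$.

\medskip
\noindent{\bf Notation.} $C$ and $c$ are positive constants which may change from line to line. We take $P_0=0$ and write $M=D^2V(0)$, $M[x]^2=Mx\cdot x$. The fundamental solution of $-\Delta+m^2$ is $K_m(|y|)$. Recall that $K_m(r)=m^{N-2}K_1(mr)$, that $K_1$ is decreasing, and that $-K_1'(r)\sim K_1(r)\sim c\,r^{-(N-1)/2}e^{-r}$ as $r\to\infty$.

\section{The reduction process: main statements}

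With $u(y)=v(\e y)$ and $V_\e(y)=V(\e y)$, equation \eqref{sch} becomes
\[
\mathcal S_\e[u]:=\Delta u-V_\e u+f(u)=0 .
\]
Its energy is $I_\e[u]=\frac12\intr(|\nabla u|^2+V_\e u^2)-\intr F(u)$, where $F(t)=\int_0^tf$. Let $H_\e$ be the Hilbert space defined by the quadratic part of $I_\e$. For $m$ close to $1$, $w$ continues to a radial solution $w_m$ of $\Delta w_m-m^2w_m+f(w_m)=0$ (Lemma \ref{profile}).

Fix $\ell\ge2$ and signs $\tau_1,\dots,\tau_\ell\in\{\pm1\}$. For $\xi=(\xi_1,\dots,\xi_\ell)\in\R^{N\ell}$ put
\[
\bar\xi=\frac1\ell\sum_i\xi_i,\quad P=\e\bar\xi,\quad m=\sqrt{V(P)},\quad d=\min_{i\ne j}|\xi_i-\xi_j| .
\]
For a small fixed $\varrho>0$, the configuration space is
\[
\Gamma_\e=\big\{\xi\in\R^{N\ell}\ \big|\ \e d+d^{-1}+|P|<\varrho,\ \ |\xi_i-\bar\xi|<2\ell d\ \ \forall i\big\}.
\]
In estimates on $\Gamma_\e$, constants are independent of $\e$ and $\xi$, and $o(1)$ denotes a quantity which tends to zero uniformly as $\e d+d^{-1}+|P|\to0$.

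Let $\chi\in C_0^\infty(\R^N)$ be radial, with $0\le\chi\le1$ and $\chi=1$ on the unit ball. Define
\[
W_i=w_m(\cdot-\xi_i),\quad W=W_\xi=\chi(\e\,\cdot)\sum_i\tau_iW_i,\quad Z_n=\chi\,\partial_nw,\quad Z_{in}=Z_n(\cdot-\xi_i).
\]
Fix $\gamma=\min\{\sigma/4,\sqrt{V_0}/2\}$, and let $X$ be the space of continuous functions with finite norm
\[
\|\phi\|_*=\sup_{\R^N}|\phi|/\Theta,\qquad\Theta(y)=\sum_ie^{-\gamma|y-\xi_i|}.
\]
Different $\xi$ give equivalent norms on the same space. We look for $(\phi,\alpha)\in X\times\R^{N\ell}$ such that
\begin{equation}\label{nonl}
\mathcal S_\e[W+\phi]=\sum_{i,n}\alpha_{in}Z_{in},\qquad\intr\phi Z_{in}=0\quad\forall i,n .
\end{equation}
The errors will be measured by
\[
\delta=\e d\big(|\nabla V(P)|+\e d\big)+e^{-(1+\frac\sigma2)\frac{md}2},\qquad\E=\e^2d+K_m(d).
\]

\begin{lemma}\label{reg}
There is $r_0>0$ such that, if $\varrho$ is small and $\xi\in\Gamma_\e$, problem \eqref{nonl} has exactly one solution $(\phi_\xi,\alpha(\xi))$ with $\|\phi_\xi\|_*\le r_0$. It satisfies $\|\phi_\xi\|_*\le C\delta$. The function $u_\xi=W_\xi+\phi_\xi$ belongs to $H_\e$, the reduced functional $J_\e(\xi)=I_\e[u_\xi]$ is of class $C^1$, and $\nabla J_\e(\xi)=0$ if and only if $\mathcal S_\e[u_\xi]=0$.
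\end{lemma}

\begin{proposition}\label{force}
Let $c_2(m)=\frac12\intr w_m^2$, $c_2=c_2(1)$ and $c_3=\big(\intr f(w)e^{y_1}\big)^2$. Then $c_3>0$ and, on $\Gamma_\e$,
\begin{equation}\label{expan}
\begin{aligned}
\nabla_{\xi_i}J_\e={}&c_2(m)\,\e\nabla V(P)+c_2\e^2M(\xi_i-\bar\xi)\\
&+c_3\sum_{j\ne i}\tau_i\tau_jK_m(|\xi_i-\xi_j|)\frac{\xi_i-\xi_j}{|\xi_i-\xi_j|}+o(\E).
\end{aligned}
\end{equation}
\end{proposition}

Both results are proved in Appendix B.

\section{The limiting problem: balanced crosses}

A \emph{cross} is a tree with $\ell$ vertices formed by a \emph{center} and at most four paths issuing from it, the \emph{arms}. At most two arms are declared horizontal and at most two vertical. The center has sign $\tau=1$; the signs alternate along horizontal arms and are constant along vertical ones. We label each edge by its endpoint $j$ farther from the center, and call $j'$ the other endpoint. Let $\I_j$ consist of $j$ and the vertices beyond it on its arm.

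Given vectors $\theta=(\theta_j)\in(\R^N)^{\ell-1}$, let $Q_i(\theta)$ be the points determined by $Q_j-Q_{j'}=\theta_j$ and $\sum_iQ_i=0$, that is,
\begin{equation}\label{Q}
Q_i(\theta)=\sum_j\Big(\mathbf 1_{\I_j}(i)-\frac{|\I_j|}\ell\Big)\theta_j .
\end{equation}
Set
\[
\Psi(\theta)=\frac12\sum_iM[Q_i(\theta)]^2,\qquad\Phi_j(\theta)=\frac{\partial\Psi}{\partial\theta_j}=M\sum_{i\in\I_j}Q_i(\theta).
\]
From now on $\Psi$ is restricted to $\Sigma=(S^{N-1})^{\ell-1}$. It is invariant under the compact group of orthogonal matrices which commute with $M$.

\begin{proposition}\label{cross}
Let $h\ge k$, $h+k\ge2$, and assume {\rm(a)}, {\rm(b)} or {\rm(c)} of Theorem \ref{th2}. There are a cross with $h$ positive and $k$ negative vertices and a point $\theta^*\in\Sigma$ such that:
\begin{enumerate}
\item[\rm(P1)] $\Phi_j(\theta^*)=\omega_j\theta_j^*$, with $\omega_j>0$ on horizontal edges and $\omega_j<0$ on vertical edges;
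\item[\rm(P2)] $|Q_i(\theta^*)-Q_l(\theta^*)|>1$ whenever $i\ne l$ are not adjacent;
\item[\rm(P3)] the orbit $\mathcal Z$ of $\theta^*$ is a nondegenerate critical manifold of $\Psi$, i.e.\ the kernel of the Hessian of $\Psi$ is the tangent space of $\mathcal Z$.
\end{enumerate}
\end{proposition}

Choose an orthonormal basis $\mathbf e_1,\dots,\mathbf e_N$ in which $M=\diag(\lambda_1,\dots,\lambda_N)$. If $M$ has positive eigenvalues, let $\lambda_1=\lambda>0$ be the largest one. If it has negative eigenvalues, let $\lambda_2=-\mu<0$ be the smallest one. We distinguish three cases.

\begin{enumerate}
\item[I.] $k=0$. We take a single vertical arm and $\theta_j^*=\mathbf e_2$.
\item[II.] $k\ge1$, $h-k\le1$. We take a single horizontal arm and $\theta_j^*=\mathbf e_1$.
\item[III.] $k\ge1$, $h-k\ge2$, so that (a) holds. We take horizontal arms $A,A'$ with $a=k$ and $a-1$ vertices, and vertical arms $B,B'$ with $b=\lceil\frac{h-k}2\rceil$ and $b'=\lfloor\frac{h-k}2\rfloor$ vertices, the center not being counted.
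\end{enumerate}

In each case there are $h$ positive and $k$ negative vertices. In cases I and II the points $Q_i$ are equally spaced on an axis and have zero sum, so (P1) and (P2) are clear. In case III, $A'$ may be empty, and either $b=b'\ge1$ or $b=b'+1\ge2$.

We shall use the following elementary fact twice.

\begin{lemma}\label{arm}
Let $\nu,\kappa_1,\dots,\kappa_n>0$. The solutions $(g_0,\dots,g_n)$ of
\[
\kappa_j(g_{j-1}-g_j)=\nu\sum_{i\ge j}g_i,\qquad j=1,\dots,n,
\]
are the multiples of one solution with $1=g_0>g_1>\dots>g_n>0$. This solution depends continuously on the data, and $\nu\sum_{i\ge1}g_i$ is increasing in $\nu$.
\end{lemma}

\begin{proof}
Solving backwards from $g_n$ gives all but the last claim. The normalized solution minimizes $\nu\sum_{i\ge1}g_i^2+\sum_j\kappa_j(g_{j-1}-g_j)^2$ under the constraint $g_0=1$. Multiplying the $j$-th equation by $g_{j-1}-g_j$ and adding, we see that the minimum equals $\nu\sum_{i\ge1}g_i$.
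\end{proof}

\subsection{Proof of (P1) in case III}
Number the vertices of each arm $1,\dots,n$, the center being $0$. The unknowns are two numbers $p,q\in[0,\frac35]$ and, for each arm, a sequence
\[
\eta_0\ge\eta_1\ge\dots\ge\eta_n\ge0,\qquad\eta_0=q\ \text{ on }A,A',\qquad\eta_0=p\ \text{ on }B,B'.
\]
If $b=b'$ we also require that $q=0$ and that the sequences of $B$ and $B'$ coincide. These data form a compact convex set $\mathcal K$. On each arm put
\[
s_j=\eta_{j-1}-\eta_j,\quad c_j=\sqrt{1-s_j^2}\ge\tfrac45,\quad\rho_i=\sum_{j\le i}c_j,\quad R=\sum_{i\ge1}\rho_i,\quad T=\sum_{i\ge1}\eta_i .
\]
(In this section $c_j$ always has this meaning.) Place the center at $(-p,-q)$ in the plane of $\mathbf e_1,\mathbf e_2$, and the other vertices at
\[
\begin{array}{llll}
A:\ (l_i,-\eta_i),&l_i=\rho_i-p;\qquad&A':\ (-l_i,-\eta_i),&l_i=\rho_i+p;\\[2pt]
B:\ (-\eta_i,l_i),&l_i=\rho_i-q;&B':\ (-\eta_i,-l_i),&l_i=\rho_i+q.
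\end{array}
\]
The edge vectors are the unit vectors $(\pm c_j,s_j)$ and $(s_j,\pm c_j)$. Since $\rho_i\ge\frac45$ and $\sum_js_j\le\frac35$, we have
\begin{gather}
l_i\ge\rho_i/4>0,\label{li}\\
0\le\frac{n(n+1)}2-R\le n\sum_j\frac{s_j^2}{1+c_j}\le\frac n3\max_js_j\le\frac n5 .\label{loss}
\end{gather}
On horizontal arms let $\kappa_j=\frac\lambda{c_j}\sum_{i\ge j}l_i$ and $\nu=\mu$. On vertical arms let $\kappa_j=\frac\mu{c_j}\sum_{i\ge j}l_i$ and $\nu=\lambda$. The points have zero sum precisely when
\begin{equation}\label{bary}
2ap+T_B+T_{B'}=R_A-R_{A'},\qquad(1+b+b')q+T_A+T_{A'}=R_B-R_{B'} .
\end{equation}
In that case (P1) holds, with $|\omega_j|=\kappa_j$, provided that on each arm
\begin{equation}\label{bal}
\kappa_js_j=\nu\sum_{i\ge j}\eta_i,\qquad j=1,\dots,n .
\end{equation}

Given an element of $\mathcal K$, let $g$ be, on each arm, the normalized solution of Lemma \ref{arm} for these $\kappa_j$ and $\nu$. Define
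\[
\tilde p=\frac{R_A-R_{A'}}{2a+\sum_{B\cup B'}g_i},\qquad\tilde q=\frac{R_B-R_{B'}}{1+b+b'+\sum_{A\cup A'}g_i},
\]
where the sums exclude the center. Let $\tilde\eta=\tilde qg$ on horizontal arms and $\tilde\eta=\tilde pg$ on vertical arms. By \eqref{loss}, $\frac45a\le R_A-R_{A'}\le\frac65a$, so $0<\tilde p\le\frac35$. In the same way $0<\tilde q\le\frac35$ if $b=b'+1$. If $b=b'$, then $\tilde q=0$ and the new sequences of $B$ and $B'$ coincide. We have thus defined a continuous map of $\mathcal K$ into itself. By Brouwer's theorem it has a fixed point, which solves \eqref{bary} and \eqref{bal}. We let $\theta^*$ be its edge vectors.

\subsection{Proof of (P2) in case III}
Let $\alpha$ and $\beta$ be the largest values of $s_j$ on the horizontal and on the vertical arms, respectively. The arms $A$ and $B$ bend towards each other, and the next estimate keeps them apart.

\begin{lemma}\label{angle}
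$\alpha+\beta<\frac12$.
\end{lemma}

\begin{proof}
If $b=b'$, then $q=0$, so $\alpha=0$ and $R_A-R_{A'}=a$. By \eqref{bary}, $\beta\le p<\frac12$, because $T_B>0$.

Let now $b=b'+1\ge2$, and put $r=\mu/\lambda$. On a horizontal arm \eqref{bal} reads
\begin{equation}\label{slope}
\frac{s_j}{c_j}=r\,\frac{\sum_{i\ge j}\eta_i}{\sum_{i\ge j}l_i}.
\end{equation}
As $\eta_i$ decreases and $l_i$ increases, $s_j$ is nonincreasing in $j$. Hence $s_1=\alpha$ on some horizontal arm. Let $c_*=\sqrt{1-\alpha^2}$, so that $\rho_i\ge c_*i$ on $A$ and $A'$. By \eqref{bary}, $2ap\le R_A-R_{A'}$, and therefore
\[
\sum_Al_i=R_A-ap\ge\frac{R_A+R_{A'}}2\ge\frac{c_*a^2}2,\qquad\sum_{A'}l_i\ge R_{A'}\ge\frac{c_*a(a-1)}2 .
\]
So the mean of $l_i$ is at least $c_*a/2$ on each nonempty horizontal arm. On the arm where $s_1=\alpha$, \eqref{slope} now shows that the mean of $\eta_1,\dots,\eta_n$ is at least $\frac{a\alpha}{2r}$. In particular $q-\alpha\ge\frac{a\alpha}{2r}$. If this arm is $A'$, we also use $T_A\ge q-\alpha$, which follows from $s_1\le\alpha$ on $A$. In both cases
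\[
q\ge\alpha+\frac{a\alpha}{2r},\qquad T_A+T_{A'}\ge\frac{a^2\alpha}{2r}.
\]
By \eqref{bary} and \eqref{loss}, $2bq+T_A+T_{A'}\le b+\frac{b-1}3\beta$. This gives the first of the inequalities
\[
\alpha+\frac{a\alpha}{2r}\Big(1+\frac a{2b}\Big)\le\frac12+\frac{b-1}{6b}\beta,\qquad
\beta+\frac{rb\beta}2\Big(1+\frac b{2a}\Big)\le\frac12+\frac{a-1}{6a}\alpha ,
\]
and the second follows by exchanging the horizontal and the vertical arms. Suppose that $\alpha+\beta\ge\frac12$. Then
\[
\frac{a\alpha}{2r}\Big(1+\frac a{2b}\Big)\le\Big(1+\frac{b-1}{6b}\Big)\beta,\qquad
\frac{rb\beta}2\Big(1+\frac b{2a}\Big)\le\Big(1+\frac{a-1}{6a}\Big)\alpha .
\]
In particular both $\alpha$ and $\beta$ are positive. On multiplying, $r$ disappears:
\[
\frac{(2a+b)(2b+a)}{16}\le\Big(1+\frac{a-1}{6a}\Big)\Big(1+\frac{b-1}{6b}\Big).
\]
Recall that $b\ge2$. If $a=1$, the left side is at least $\frac54$ and the right side is less than $\frac76$. If $a\ge2$, the left side is at least $\frac94$ and the right side is less than $\frac{49}{36}$. This is a contradiction.
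\end{proof}

By the lemma, $\arcsin\alpha+\arcsin\beta<\pi/6$. Hence two vertices on different arms are seen from the center under an angle larger than $\pi/3$. Their distances $r_1,r_2$ from the center are at least $1$, so the square of their mutual distance exceeds $r_1^2+r_2^2-r_1r_2\ge1$. Two nonadjacent vertices of one arm, center included, are at distance at least $\frac85$. This proves (P2).

\subsection{Proof of (P3)}
We treat the three cases together. By (P1), $\theta^*$ is a critical point of $\Psi$ on $\Sigma$, with Hessian
\[
\mathcal H(\psi)=\sum_iM[Q_i(\psi)]^2-\sum_j\omega_j|\psi_j|^2,\qquad\psi_j\perp\theta_j^* .
\]
Call $\mathbf e_n$ \emph{transversal} if it is orthogonal to all the $\theta_j^*$. The form $\mathcal H$ is the direct sum of one block for each transversal $\mathbf e_n$ and, in case III, of a block of variations in the plane of $\mathbf e_1,\mathbf e_2$.

\medskip
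\noindent{\bf Step 1: the planar block is nondegenerate.}
Here $\psi_j=z_j(\theta_j^*)^\perp$ with $z_j\in\R$. Suppose first that $z_j=0$ on the horizontal edges. The second component of $\psi_j$ is $\pm s_jz_j$, and subtracting the mean decreases a sum of squares. Hence, by the Cauchy--Schwarz inequality and \eqref{li},
\begin{align*}
\mu\sum_i(Q_i(\psi)\cdot\mathbf e_2)^2&\le\mu\sum_{B,B'}\sum_i\Big(\sum_{j\le i}s_j|z_j|\Big)^2\\
&\le\mu\sum_{B,B'}\sum_i\rho_i\sum_{j\le i}\frac{s_j^2z_j^2}{c_j}\le4\beta^2\sum_j|\omega_j|z_j^2 .
\end{align*}
Thus $\mathcal H(\psi)\ge(1-4\beta^2)\sum_j|\omega_j|z_j^2$. Symmetrically, if $z_j=0$ on the vertical edges, then $\mathcal H(\psi)\le-(1-4\alpha^2)\sum_j\omega_jz_j^2$. By Lemma \ref{angle} the block is positive definite on a subspace and negative definite on a complement. It is therefore nondegenerate.

\medskip
\noindent{\bf Step 2: the transversal blocks.}
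Let $\mathbf e_n$ be transversal and $\nu=\lambda_n$. Writing $Q_i(\psi)=\zeta_i\mathbf e_n$, the kernel of the block is given by
\begin{equation}\label{ker}
\sum_i\zeta_i=0,\qquad\omega_j(\zeta_j-\zeta_{j'})=\nu\sum_{i\in\I_j}\zeta_i\quad\forall j .
\end{equation}
If $\nu=0$, then $\zeta=0$. Let us study \eqref{ker} for an arbitrary $\nu>0$. By Lemma \ref{arm}, on each vertical arm $\zeta=\zeta_0g$, where $\zeta_0$ is the value at the center. Let $G(\nu)$ be the sum of $\nu\sum_{i\ge1}g_i$ over the vertical arms; it is nonnegative and nondecreasing. The center and the horizontal arms form a path. Taking differences in \eqref{ker}, we find that the restriction of $\zeta$ to this path, which determines $\zeta$, lies in the kernel of the matrix $\mathcal A(\nu)$ with quadratic form
\[
\sum_{j\text{ horizontal}}\omega_j(\zeta_j-\zeta_{j'})^2-\nu\sum_{i\in\text{path}}\zeta_i^2-G(\nu)\zeta_0^2 .
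\]
In case I the path is a single vertex and $\mathcal A(\nu)<0$, so $\zeta=0$.

In cases II and III, $\mathcal A(\nu)$ is symmetric and tridiagonal, with negative entries next to the diagonal. By the discrete Sturm theorem \cite{gk}, the eigenvalues of such a matrix are simple, and an eigenvector of the $i$-th smallest one changes sign exactly $i-1$ times. By (P1), $\zeta_i=Q_i(\theta^*)\cdot\mathbf e_1$ solves \eqref{ker} with $\nu=\lambda$, and it changes sign exactly once along the path. Hence $0$ is the second eigenvalue of $\mathcal A(\lambda)$, and this $\zeta$ spans the solutions for $\nu=\lambda$. If $0<\nu<\lambda$, then $\mathcal A(\nu)-\mathcal A(\lambda)$ is positive definite, so the second eigenvalue of $\mathcal A(\nu)$ is positive. The first one is negative, as one sees on constant vectors. So $\mathcal A(\nu)$ is invertible.

The case $\nu<0$ is the same after changing the signs of $\nu$ and of all $\omega_j$ and exchanging the horizontal and the vertical arms.

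Since $\lambda$ and $-\mu$ are the extreme eigenvalues of $M$, we conclude that the kernel of $\mathcal H$ is spanned by the variations $\psi_j=(\theta_j^*\cdot\mathbf e_1)\mathbf e_n$ with $\lambda_n=\lambda$ and $\psi_j=(\theta_j^*\cdot\mathbf e_2)\mathbf e_n$ with $\lambda_n=-\mu$, where $\mathbf e_n$ is transversal. These are generated by rotations inside an eigenspace of $M$, so they are tangent to $\mathcal Z$. The reverse inclusion follows from the invariance of $\Psi$. This proves (P3) and Proposition \ref{cross}.\qed

\section{A Conley index argument: proof of the theorems}

A compact set $\mathcal N$ is an \emph{isolating neighborhood} for a $C^1$ vector field $Y$ if no complete orbit of $-Y$ contained in $\mathcal N$ meets $\partial\mathcal N$. We use these standard properties of its Conley index (see \cite{conley,sal}); homology is taken over $\mathbb Z_2$.
\begin{itemize}
\item The index is constant along a homotopy of fields for which $\mathcal N$ stays isolating. Its homology is zero if $\mathcal N$ contains no complete orbit.
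\item For a product of flows, the homology of the index is the tensor product of those of the factors.
\item The index of a compact nondegenerate critical manifold of a gradient flow is the Thom space of its negative normal bundle, and so has nonzero homology.
\end{itemize}
Moreover, by the Arzel\`a--Ascoli theorem, an isolating neighborhood has a \emph{tolerance}: a number $\varkappa>0$ such that no curve $x:\R\to\mathcal N$ with $|\dot x+Y(x)|\le\varkappa$ meets $\partial\mathcal N$.

\subsection{Proof of Theorems \ref{th1} and \ref{th2}}
Since $f$ is odd we may assume $h\ge k$. Take the cross of Proposition \ref{cross}, with its signs $\tau_i$, and number the positive vertices first. Note that $\tau_j\tau_{j'}\omega_j<0$. Define $D=D_\e$ by
\[
c_3K_1(D)=c_2\e^2D,\qquad\text{so that }D=(2+o(1))\log\tfrac1\e\ \text{ as }\e\to0 .
\]
We use coordinates $(P,\theta,t)\in\R^N\times\Sigma\times\R^{\ell-1}$ given by
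\[
\xi_i=\frac P\e+\frac1mQ_i\Big(\big((D+t_j)\theta_j\big)_j\Big),\qquad m=\sqrt{V(P)} .
\]
They will vary in $\mathcal N=\mathcal U\times\mathcal O\times\mathcal T$. Here $\mathcal U$ is a small closed ball around $0$, $\mathcal O$ is a small compact neighborhood of $\mathcal Z$, and $\mathcal T$ is the cube $\{|t_j+\log|\omega_j||\le1\ \forall j\}$.

Adjacent points are at distance $(D+t_j)/m$. By (P2), all other distances exceed $(1+c)D/m$. Hence for small $\e$ we have $\xi\in\Gamma_\e$, $md=D+O(1)$ and $\E\le C\e^2D$. Furthermore
\[
c_3K_m(|\xi_j-\xi_{j'}|)=c_2\e^2D\,(e^{-t_j}+o(1)),
\]
while nonadjacent pairs contribute $o(\e^2D)$ to \eqref{expan}. Here $o(1)\to0$ as $(\e,P)\to(0,0)$, uniformly in $\theta$ and $t$. The first term in \eqref{expan} does not depend on $i$, and the interaction terms are antisymmetric. Therefore
\begin{align}
\sum_i\nabla_{\xi_i}J_\e&=\ell c_2(m)\e\nabla V(P)+O(\e^2D),\label{total}\\
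\sum_i\Big(\mathbf 1_{\I_j}(i)-\frac{|\I_j|}\ell\Big)\nabla_{\xi_i}J_\e&=c_2\e^2D\big(\Phi_j(\theta)+\tau_j\tau_{j'}e^{-t_j}\theta_j+o(1)\big).\notag
\end{align}
Also $\partial\xi_i/\partial P=\e^{-1}\mathrm{Id}+O(D)$ and $\nabla_{\xi_i}J_\e=O(\e)$. By \eqref{Q} and the chain rule, the continuous vector field
\[
Y_\e=\Big(\frac{\nabla_PJ_\e}{\ell c_2(m)},\ \frac{\nabla_\theta J_\e}{c_2\e^2D^2},\ \frac{\nabla_tJ_\e}{c_2\e^2D}\Big)
\]
satisfies
\begin{equation}\label{Y}
Y_\e=\Big(\nabla V(P)+O(\e D),\ \nabla_\Sigma\Psi(\theta)+o(1),\ \big(\Phi_j(\theta)\cdot\theta_j+\tau_j\tau_{j'}e^{-t_j}\big)_j+o(1)\Big).
\end{equation}
We compare it with the product field
\[
Y_0=\Big(\nabla V(P),\ \nabla_\Sigma\Psi(\theta),\ \big(\omega_j+\tau_j\tau_{j'}e^{-t_j}\big)_j\Big).
\]
Its three factors are gradient fields. If $\mathcal U$ and $\mathcal O$ are small, then $\mathcal U$, $\mathcal O$ and $\mathcal T$ isolate respectively $\{0\}$, $\mathcal Z$ and the nondegenerate zero $t_j=-\log|\omega_j|$. By (V2) and (P3), the index of $\mathcal N$ for $Y_0$ has nonzero homology.

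We now fix the parameters. On $\mathcal Z$ we have $\Phi_j(\theta)\cdot\theta_j=\omega_j$. We first choose $\mathcal O$ so small that on it the vector $(\Phi_j\cdot\theta_j-\omega_j)_j$ is shorter than half the tolerance of $\mathcal T$. Next we choose $\mathcal U$ so small that, for small $\e$, the terms $o(1)$ in \eqref{Y} are less than half the tolerances of $\mathcal O$ and $\mathcal T$. Finally we take $\e$ so small that the term $O(\e D)$ is less than the tolerance of $\mathcal U$. Then each of the three components of $Y_\e-Y_0$ is strictly below the corresponding tolerance.

Suppose that $J_\e$ has no critical point in $\mathcal N$. Then $dJ_\e(Y_\e)>0$ on $\mathcal N$. Take a smooth field $Y$ so close to $Y_\e$ that $dJ_\e(Y)>0$ on $\mathcal N$ and $Y-Y_0$ is still within the tolerances. Then $\mathcal N$ is isolating for every field on the segment from $Y_0$ to $Y$, so it contains a complete orbit of $-Y$. Along this orbit $J_\e$ decreases at a rate bounded away from zero, which is impossible in a compact set.

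Hence $J_\e$ has a critical point $\xi^\e$ with coordinates in $\mathcal N$. By Lemma \ref{reg}, $v_\e=u_{\xi^\e}(\cdot/\e)$ solves \eqref{sch}. Put $P_i^\e=\e\xi_i^\e$; the barycenter of these points is $P$. By \eqref{total}, $|\nabla V(P)|\le C\e D$. Thus $P\to0$, $m\to1$, and
\[
\min_{i\ne j}|P_i^\e-P_j^\e|=(1+o(1))\e D,\qquad|P_i^\e-P|\le C\e D .
\]
Moreover $\delta\le C(\e^2D^2+e^{-(1+\sigma/2)D/2})=o(\e)$, so that
\[
v_\e=\sum_i\tau_iw\Big(\frac{\cdot-P_i^\e}\e\Big)+O(|m-1|)+o(\e)\quad\text{uniformly in }\R^N .
\]
If $M$ is invertible, then $|P|\le C\e D$ and $|m-1|\le C\e^2D^2=o(\e)$. This gives (i) and (ii) in both forms.

If $k=0$, the negative part $u^-$ of $u=u_{\xi^\e}$ tends to zero uniformly. Testing the equation with $u^-$ gives $V_0\int(u^-)^2\le o(1)\int(u^-)^2$. So $u\ge0$, and $u>0$ by the strong maximum principle.\qed

\subsection{Proof of Theorem \ref{th3}}
Suppose that such solutions exist. Let $u=v_\e(\e\,\cdot)$, $\xi_i=P_i^\e/\e$, $\ell=2$, $\tau_1=1$ and $\tau_2=\tau$. Then $\e d+d^{-1}+|P|\to0$. If $\xi$ is replaced by $\xi+z$ with $|z|\le1$, the integrals $\int(u-W)Z_{in}$ converge, uniformly in $z$, to
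\[
\tau_i\intr\big(w(y+z_i)-w(y)\big)Z_n(y)\,dy .
\]
This map of $z$ vanishes at $0$ and has an invertible differential there. By degree theory we can shift $\xi$ by $o(1)$ so that all the integrals vanish.

Outside two balls of fixed radius around the $\xi_i$ we have $|f(u)|\le\frac14V_0|u|$. By Kato's inequality, $(-\Delta+\frac34V_0)|u|$ is bounded above by a constant times the indicator function of these balls. As $u$ is bounded, $|u|\le C\sum_ie^{-3\gamma|y-\xi_i|/2}$. The same bound holds for $W$, and $u-W\to0$ uniformly. Hence $\|u-W\|_*\to0$.

By the uniqueness in Lemma \ref{reg}, $u=u_\xi$ and $\nabla J_\e(\xi)=0$. With $\theta=(\xi_1-\xi_2)/d$, Proposition \ref{force} gives
\[
0=\tau(\nabla_{\xi_1}J_\e-\nabla_{\xi_2}J_\e)\cdot\theta=c_2\e^2d\,\tau M[\theta]^2+2c_3K_m(d)+o(\E)\ge(c+o(1))\E,
\]
a contradiction.\qed

\appendix
\section{Key estimates}

We take $\varrho$ so small that $|m-1|\le\sigma/4$ on $\Gamma_\e$. In particular $\gamma\le m\sigma/2$. We write $r_i=|y-\xi_i|$.

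\begin{lemma}\label{profile}
For $m$ near $1$ there are radial solutions $w_m$ of $\Delta w_m-m^2w_m+f(w_m)=0$, equal to $w$ for $m=1$, such that $m\mapsto w_m\in L^\infty$ is $C^1$, $m\mapsto\nabla w_m\in L^\infty$ is continuous, and
\begin{equation}\label{dec}
|w_m(y)|+|\nabla w_m(y)|\le Ce^{-m|y|}.
\end{equation}
Moreover $c_3>0$ and, as $m\to1$ and $|z|\to\infty$,
\begin{equation}\label{inter}
\intr f(w_m(y))\nabla w_m(y+z)\,dy=-c_3K_m(|z|)\Big(\frac z{|z|}+o(1)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa=\frac{1+\sigma/2}{1+\sigma}<1$. Consider the equation $v=K_1*(f(v)+(1-m^2)v)$ in the space of continuous radial functions with norm $\sup e^{\kappa|y|}|v|$. Its linearization at $(v,m)=(w,1)$ is a compact perturbation of the identity, and is injective by (f2). The implicit function theorem gives the curve $w_m$, with the stated regularity and with $|f(w_m)|\le Ce^{-(1+\sigma/2)|y|}$. Since $w_m=K_m*f(w_m)$, \eqref{dec} follows.

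The integral in \eqref{inter} equals $\int g_m(y)\nabla K_m(z-y)\,dy$, where $g_m=f(w_m)*f(w_m)$ satisfies $|g_m|\le Ce^{-(1+\sigma/3)|y|}$. The region $|y-z|\le1$ contributes $o(K_m(|z|))$. Outside it, $\nabla K_m(z-y)/K_m(|z|)$ is bounded by $C(1+|y|)^{(N-1)/2}e^{m|y|}$, and it tends to $-e^{y\cdot\theta}\theta$ if $z/|z|\to\theta$. Dominated convergence gives \eqref{inter}, because $\int g_1e^{y\cdot\theta}=c_3$. The same argument gives $w(z)/K_1(|z|)\to\int f(w)e^{y_1}$, and this limit is positive by \eqref{wdecay}.
\end{proof}

\begin{lemma}\label{error}
On $\Gamma_\e$ we have $\|\mathcal S_\e[W]\|_*\le C\delta$. Moreover, for each fixed $c>0$,
\begin{equation}\label{small}
\e|\nabla V(P)|\,\delta=o(\E),\qquad d^Ne^{-cd}\big(\delta^2+e^{-md}\big)=o(\E).
\end{equation}
\end{lemma}

\begin{proof}
Where $\chi(\e y)\ne1$ all $r_i$ exceed $1/(2\e)$, and so $|\mathcal S_\e[W]|\le Ce^{-c/\e}\Theta\le C\delta\Theta$. Elsewhere
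\[
\mathcal S_\e[W]=(m^2-V_\e)W+\Big(f(W)-\sum_j\tau_jf(W_j)\Big).
\]
On the support of $\chi(\e\,\cdot)$ we have
\begin{equation}\label{taylor}
|V_\e-m^2|\le\e|\nabla V(P)||y-\bar\xi|+C\e^2|y-\bar\xi|^2,\qquad|y-\bar\xi|\le r_i+2\ell d .
\end{equation}
Hence the first term is at most $C\delta\Theta$. For the second, let $\xi_i$ be the point closest to $y$. By (f1) and \eqref{dec} that term is at most $C\sum_{j\ne i}e^{-m(\sigma r_i+r_j)}$. Since $r_j\ge r_i$ and $r_i+r_j\ge d$,
\[
m(\sigma r_i+r_j)\ge\gamma r_i+m\Big(\frac\sigma2r_i+r_j\Big)\ge\gamma r_i+\Big(1+\frac\sigma2\Big)\frac{md}2 .
\]
This proves the first claim. For \eqref{small}, use $\nabla V(P)=o(1)$ together with
\[
\e e^{-(1+\sigma/2)md/2}\le\e^2+e^{-(1+\sigma/2)md}=o(\E),\qquad\delta^2\le C(\e^2d^2+e^{-md}).\qedhere
\]
\end{proof}

\section{Lyapunov--Schmidt reduction}

\subsection{The linear problem}
For $g\in X\subset L^2$ let $\G g\in H_\e$ be the weak solution of $(-\Delta+V_\e)u=g$. By Kato's inequality, $|\G g|\le K_{\sqrt{V_0}}*|g|$, and $\G g$ is the only bounded solution. Hence $\|\G g\|_*\le C\|g\|_*$.

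\begin{lemma}\label{linear}
If $\varrho$ is small, then for $\xi\in\Gamma_\e$ and $g\in X$ the problem
\[
\Delta\phi-V_\e\phi+f'(W)\phi=g+\sum_{i,n}\alpha_{in}Z_{in},\qquad\intr\phi Z_{in}=0\quad\forall i,n,
\]
has a unique solution in $X\times\R^{N\ell}$, and $\|\phi\|_*+|\alpha|\le C\|g\|_*$.
\end{lemma}

\begin{proof}
The equation is equivalent to
\begin{equation}\label{int}
\phi=\G\Big(f'(W)\phi-g-\sum\alpha_{in}Z_{in}\Big).
\end{equation}
If the estimate fails, there is a sequence of solutions with $\e d+d^{-1}+|P|\to0$, $\|\phi\|_*+|\alpha|=1$ and $\|g\|_*\to0$. Along a subsequence $\alpha\to\alpha^0$ and, by elliptic estimates, $\phi(\cdot+\xi_i)\to\phi_i$ locally uniformly. As $f'$ is even,
\[
\Delta\phi_i-\phi_i+f'(w)\phi_i=\sum_n\alpha^0_{in}Z_n,\qquad|\phi_i|\le e^{-\gamma|y|},\qquad\intr\phi_iZ_n=0 .
\]
Testing with $\partial_nw$ gives $\alpha^0=0$, and then (f2) gives $\phi_i=0$. Since $f'(W)$ is small far from the points $\xi_i$, it follows that $\|f'(W)\phi\|_*\to0$. By \eqref{int}, $\|\phi\|_*\to0$, a contradiction.

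The operator $\phi\mapsto\G(f'(W)\phi)$ is compact on $X$, because $f'(W)$ has compact support and $\gamma<\sqrt{V_0}$. So \eqref{int} and the orthogonality conditions define a Fredholm operator of index zero on $X\times\R^{N\ell}$. It is injective by the estimate, hence invertible.
\end{proof}

\subsection{Proof of Lemma \ref{reg}}
Problem \eqref{nonl} is the problem of Lemma \ref{linear} with $g=-\mathcal S_\e[W]-\mathcal R(\phi)$, where $\mathcal R(\phi)=f(W+\phi)-f(W)-f'(W)\phi$. By (f1), on the ball $\|\phi\|_*\le r_0$ the map $\mathcal R$ has Lipschitz constant at most $Cr_0^\sigma$. Choose $r_0$ small, and then $\varrho$ small. The contraction principle and Lemma \ref{error} give a unique solution in this ball, and $\|\phi_\xi\|_*\le C\delta$.

In terms of $u=W+\phi$ the system reads
\[
u=\G\Big(f(u)-\sum\alpha_{in}Z_{in}\Big),\qquad\intr(u-W)Z_{in}=0 .
\]
It is of class $C^1$ in $(u,\alpha,\xi)\in X\times\R^{N\ell}\times\Gamma_\e$. Its derivative in $(u,\alpha)$ is invertible, by Lemma \ref{linear} and $\|f'(u)-f'(W)\|_\infty\le C\delta^\sigma$. So $\xi\mapsto u_\xi$ is $C^1$ into $X$, and by the first equation also into $H_\e$. Hence $J_\e$ is $C^1$, and
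\[
\frac{\partial J_\e}{\partial\xi_{in}}=-\sum_{j,l}\alpha_{jl}\intr Z_{jl}\frac{\partial u_\xi}{\partial\xi_{in}}
=-\sum_{j,l}\alpha_{jl}\intr\Big(Z_{jl}\frac{\partial W}{\partial\xi_{in}}-\phi_\xi\frac{\partial Z_{jl}}{\partial\xi_{in}}\Big).
\]
By symmetry, $\int Z_l\,\partial_nw_m$ vanishes for $l\ne n$, and for $l=n$ it equals a number $c_0(m)\ge c$. Moreover $\partial m/\partial\xi_{in}=O(\e|\nabla V(P)|)=O(\delta)$, and $\nabla W_i=O(e^{-md})=O(\delta)$ on the support of $Z_{jl}$ if $j\ne i$. Therefore
\begin{equation}\label{Jalpha}
\frac{\partial J_\e}{\partial\xi_{in}}=\tau_ic_0(m)\alpha_{in}+O(\delta|\alpha|).
\end{equation}
In particular $\nabla J_\e=0$ if and only if $\alpha=0$.\qed

\subsection{Proof of Proposition \ref{force}}
Let $u=u_\xi$, $\phi=\phi_\xi$, and let $\Omega$ be the ball of center $\xi_i$ and radius $d/2$, with outer normal $\nu$. On $\Omega$ we have $\chi(\e y)=1$ and $r_j\ge d/2\ge r_i$ for $j\ne i$. Multiply \eqref{nonl} by $\partial_nu$ and integrate over $\Omega$. The right side gives $\tau_ic_0(m)\alpha_{in}+O(\delta|\alpha|)$, as above. Thus
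\begin{equation}\label{poho}
\begin{aligned}
\tau_ic_0(m)\alpha_{in}+O(\delta|\alpha|)={}&\frac12\int_\Omega\partial_nV_\e\,u^2\\
&+\int_{\partial\Omega}\Big(\partial_\nu u\,\partial_nu-\frac{|\nabla u|^2+V_\e u^2}2\nu_n+F(u)\nu_n\Big).
\end{aligned}
\end{equation}

\noindent\emph{The volume term.} On $\Omega$ we have $|u^2-W_i^2|\le C(e^{-md}+\delta e^{-\gamma r_i})$, whence
\[
\int_\Omega|u^2-W_i^2|+\int_{\R^N\setminus\Omega}W_i^2\le C(d^Ne^{-md}+\delta)\le C\delta .
\]
Also $\nabla V_\e(y)=\e\nabla V(P)+\e^2M(y-\bar\xi)+o(\e^2d)$ on $\Omega$, and $\int_\Omega(y-\xi_i)W_i^2=0$. By the first estimate in \eqref{small},
\begin{equation}\label{vol}
\frac12\int_\Omega\nabla V_\e\,u^2=c_2(m)\e\nabla V(P)+c_2\e^2M(\xi_i-\bar\xi)+o(\E).
\end{equation}

\noindent\emph{The boundary term.} Within distance $1$ of $\partial\Omega$, both $\phi$ and
\[
\Delta\phi=V_\e\phi-(f(u)-f(W))-\mathcal S_\e[W]
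\]
are $O(\delta e^{-\gamma d/2})$. By interior estimates, \eqref{dec} and \eqref{taylor}, on $\partial\Omega$ we have
\[
|\phi|+|\nabla\phi|\le C\delta e^{-\gamma d/2},\qquad|W|+|\nabla W|\le Ce^{-md/2},\qquad|V_\e-m^2|\le C\delta .
\]
If we drop $F(u)$ and replace $u$ by $W$ and $V_\e$ by $m^2$, the boundary integrand therefore changes by at most $Ce^{-\sigma\gamma d/2}(\delta^2+e^{-md})$. By \eqref{small}, up to $o(\E)$ the boundary term equals
\begin{align*}
\int_{\partial\Omega}\Big(\partial_\nu W\partial_nW-\frac{|\nabla W|^2+m^2W^2}2\nu_n\Big)&=\int_\Omega(\Delta W-m^2W)\partial_nW\\
&=-\sum_{j,l}\tau_j\tau_l\int_\Omega f(W_j)\partial_nW_l .
\end{align*}
The term $j=l=i$ vanishes by symmetry. If $j\ne i$, then on $\Omega$ we have $r_j\ge d/2$ and $r_j+r_l\ge d$ for every $l$. These terms are thus $O(d^Ne^{-(1+\sigma/2)md})=o(\E)$. If $j=i\ne l$, extending the integral to $\R^N$ causes an error of at most $Ce^{-md}\int_{r_i>d/2}e^{-\sigma mr_i}=o(\E)$. By \eqref{inter}, the boundary term is the $n$-th component of
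\begin{equation}\label{bdry}
c_3\sum_{l\ne i}\tau_i\tau_lK_m(|\xi_i-\xi_l|)\frac{\xi_i-\xi_l}{|\xi_i-\xi_l|}+o(\E).
\end{equation}

From \eqref{poho}--\eqref{bdry} we get $|\alpha|\le C(\e|\nabla V(P)|+\E)$, so $\delta|\alpha|=o(\E)$ by \eqref{small}. Now \eqref{expan} follows from \eqref{Jalpha}--\eqref{bdry}.\qed

\end{document}
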